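\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\CP}{{\bf CP}}
\newcommand{\Stat}{{\rm Stat}}
\newcommand{\Maps}{{\rm Maps}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\pf}{\noindent Proof - }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\begin{document}

\begin{center}
{\bf Spin and Statistics of Solitons for an Arbitrary Target Space}\\[2ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Baez, Ody and Richter associated to a $d$-manifold $X$, a target $M$ and a class $\alpha\in\pi_d(M)$ a quotient $\Stat_n(X,\alpha)$ of the framed braid group, which governs the spin and statistics of $n$ solitons of type $\alpha$. They computed it for the unit soliton of the $O(3)$ model on $\R^2$ and $S^2$. We compute it for every $M$, $\alpha$ and $n$ when $X$ is any oriented manifold of dimension $2$, $3$ or $4$, closed or the interior of a compact manifold. On a surface it is a Heisenberg group determined by two integers. On a spin manifold of dimension $3$ or $4$ it is $(H_1(X)\otimes\alpha)\oplus\Z_k$, where $k\le 2$ is the order of $\alpha\circ\eta$ modulo certain Whitehead products. In every dimension we determine exactly which quotients of the framed braid group occur as $M$ and $\alpha$ vary. It follows from these results that in three dimensions fermionic statistics can require $n$ to be divisible by any given power of $2$, and that in six dimensions a spin manifold can forbid fermions which the sphere allows.
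\end{abstract}

\section{Introduction}

A theory of bosonic fields can have solitons that behave as fermions or, in two space dimensions, as anyons. Interchanging two solitons traces out a loop of field configurations, and a wavefunction may acquire a phase around a loop that cannot be contracted \cite{FR,WZ}. The possible phases depend on the target of the fields, on the topology of space, and even on the number of solitons present.

Baez, Ody and Richter \cite{BOR} made this dependence precise. Let space be an oriented $d$-manifold $X$, let $M$ be the target, and let $\alpha\in\pi_d(M)$. Carrying $n$ solitons of type $\alpha$ along a framed braid gives a homomorphism
$$
\psi\colon FB_n(X)\to\pi_1(\Maps(X,M),f_0).
$$
Its image is their spin-statistics group $\Stat_n(X,\alpha)$. They computed the group on the right for $X=S^2$ and simply connected $M$. For $M=S^2$ and $\alpha$ a generator they deduced that $\Stat_n(\R^2,\alpha)=\Z$ and $\Stat_n(S^2,\alpha)=\Z_{2n}$.

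Other spaces $X$ have been studied for particular targets. For maps from a closed oriented surface to $S^2$, the fundamental group is a Heisenberg group, by work of Hansen and of Larmore and Thomas \cite{HLT}. This has recently been reproved, extended to certain higher spheres, and applied to anyons \cite{SS,KSS}. Gon\c calves and Spreafico \cite{GS} treated the projective plane as target. Brekke, Dugan and Imbo \cite{BDI} compared framed braid groups with the model $M=S^d$ in every dimension. Auckly and Speight \cite{AS} computed the fundamental group when $X$ is a closed oriented $3$-manifold and $M$ is a Lie group or $S^2$. For a general target one has Sorkin's theorem that interchange is homotopic to rotation by $2\pi$ \cite{Sorkin}. One also has Federer's spectral sequence \cite{Federer}, whose differentials and extensions must be found case by case.

Here we allow every target and every soliton. Let $\eta$ generate $\pi_{d+1}(S^d)$. Put $\nu=n$ if $X$ is closed and $\nu=0$ otherwise, and form the group of Whitehead products
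$$
N=\{\nu[\alpha,\gamma]:\gamma\in\pi_2(M)\}\subseteq\pi_{d+1}(M).
$$
Let $m$ be the order of $\alpha$, and let $k$ be the order of $\alpha\circ\eta$ in $\pi_{d+1}(M)/N$, an infinite order being recorded as $0$. On a closed surface of genus $g$ we show that $\Stat_n(X,\alpha)$ has generators $a_1,b_1,\dots,a_g,b_g,t$ and relations
$$
a_ib_i=t^2b_ia_i,\qquad a_i^m=b_i^m=t^k=1,
$$
all other pairs of generators commuting. On a spin manifold of dimension $3$ or $4$, and so on any oriented $3$-manifold, we show that
$$
\Stat_n(X,\alpha)\cong(H_1(X)\otimes\alpha)\oplus\Z_k .
$$
Here $H_1(X)\otimes\alpha$ is the subgroup of $H_1(X)\otimes\pi_d(M)$ consisting of the elements $x\otimes\alpha$. This is a case of Theorem \ref{low}, which also covers $4$-manifolds that are not spin.

The formula of Theorem \ref{low} is false in dimension $5$, and for $d\ge5$ we have no closed formula valid for all targets. We do, however, classify the groups that occur in every dimension. For closed $X$ with $d\ge3$ they are exactly the quotients of the first homology of the frame bundle by subgroups that are invariant under all self-maps of the double suspension $\Sigma^2X$. We also characterize the closed manifolds that allow fermions whenever the sphere does.

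As in \cite{BOR}, quantization here means the choice of a flat bundle on configuration space. Wess--Zumino terms, which lead to bundles that are not flat, are not considered.

\section{Framed Braids and Cohomotopy}

Throughout, $X$ is a connected oriented smooth manifold of dimension $d\ge2$. It is either closed or {\it open}, by which we mean the interior of a compact manifold with nonempty boundary. The target $M$ is a connected manifold or CW complex with basepoint $*$, and $n\ge1$. We write $[A,M]$ for based homotopy classes, and use \cite{Hatcher,Wh} for standard homotopy theory.

For closed $X$ the configuration space is $\Maps(X,M)$. For open $X$ it is the space of based maps from the one-point compactification of $X$ to $M$. The group $FB_n(X)$ is the fundamental group of the space of unordered $n$-tuples of disjoint oriented embeddings $D^d\to X$. Putting a fixed representative of $\alpha$ on each disc, and $*$ elsewhere, turns such a tuple into a field. The induced homomorphism of fundamental groups is $\psi$.

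To treat both cases together, let $X^\circ$ be $X$ if $X$ is open, and $X$ minus a point if $X$ is closed. Then $X^\circ$ is the interior of a compact manifold $V$, and its one-point compactification is
$$
Y=V/\partial V .
$$
Thus $Y=X$ when $X$ is closed. Lefschetz duality gives $\widetilde H^j(Y)\cong H_{d-j}(X^\circ)$. In particular $H^d(Y)=\Z$ and $H^{d-1}(Y)=H_1(X)$.

Give $V$ a handle decomposition with one $0$-handle and no $d$-handles. Dually, $Y$ is a finite complex with one vertex and one $d$-cell. Let $Y_0$ be its $(d-1)$-skeleton and $\varphi\colon S^{d-1}\to Y_0$ the attaching map of the $d$-cell. Let $q\colon\Sigma Y\to S^{d+1}$ be the suspension of the map collapsing $Y_0$. For every $M$ there is an exact sequence of groups
\begin{equation}\label{puppe}
[\Sigma^2Y_0,M]\xrightarrow{(\Sigma^2\varphi)^*}\pi_{d+1}(M)\xrightarrow{\ q^*\ }[\Sigma Y,M]\longrightarrow[\Sigma Y_0,M],
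\end{equation}
and the image of $q^*$ is central.

Place the $n$ solitons initially in a half-disc at the boundary of $V$. Collapsing the frontier of this half-disc gives a map $Y\to Y\vee S^d$, by which any $h\in\Omega^dM$ can be added to a field. Adding $h$ is a self-equivalence of $\Maps_*(Y,M)$, with homotopy inverse given by adding $-h$. If $h$ is the field of the $n$ solitons, we obtain an isomorphism
\begin{equation}\label{translate}
\pi_1(\Maps_*(Y,M),f_0)\cong\pi_1(\Maps_*(Y,M),*)=[\Sigma Y,M]
\end{equation}
that is natural under maps of targets.

A soliton of type $\alpha$ is the unit soliton of the target $S^d$ composed with $\alpha$. So $\psi$ for $X^\circ$ factors as
\begin{equation}\label{factor}
FB_n(X^\circ)\xrightarrow{\ \psi_0\ }U\xrightarrow{\ \alpha_*\ }[\Sigma Y,M],\qquad U=[\Sigma Y,S^d].
\end{equation}
We write $t=\eta\circ q\in U$, and $\Fr X$ for the bundle of oriented frames. The following lemma is known in substance \cite{FR,WZ,Sorkin,BDI,KMT}; we include a proof in the form we need.

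\begin{Lemma}\label{universal}
The map $\psi_0$ is onto. It sends both the rotation of one soliton by $2\pi$ and the interchange of two solitons to $t$, for a suitable sign of $\eta$ when $d=2$. If $d\ge3$, then $U\cong H_1(\Fr X)$, with $t$ corresponding to the rotation of a frame by $2\pi$.
\end{Lemma}

\pf Rotation and interchange take place inside a disc, so they lie in the image of $q^*$. For $d=2$ their classes in $\pi_3(S^2)$ are the linking numbers of the closed world lines with their push-offs along the framing. This number is $1$ both for a full twist of one strand and for a half twist of two. For $d>2$ the classes are suspensions of these. Hence both are sent to $t$.

Now keep $n-1$ solitons at rest near $\partial V$. Moving the remaining one defines a homomorphism $\pi_1(\Fr X^\circ)\to U$. By the theorems of Hopf and Steenrod \cite{Steenrod}, and by the proof of Theorem \ref{surface} below for $d=2$, pulling back the fundamental class of $S^d$ gives an exact sequence
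$$
\pi_{d+1}(S^d)\xrightarrow{\ q^*\ }U\longrightarrow H^{d-1}(Y)\longrightarrow0 .
$$
The second map records the homology class of the preimage of a regular value. It therefore sends the motion along a loop to the class of that loop in $H_1(X)$, up to a fixed sign. So $\psi_0$ is onto.

Let $d\ge3$. Then $U$ is a stable cohomotopy group, hence abelian, and we have a homomorphism $H_1(\Fr X)=H_1(\Fr X^\circ)\to U$. Steenrod's theorem also says that $t=0$ exactly when $Sq^2\colon H^{d-2}(Y;\Z)\to H^d(Y;\Z_2)$ is nonzero. By Wu's formula, this means that $w_2$ is nonzero on $H_2(X;\Z)$. The Serre sequence
$$
H_2(X)\xrightarrow{\ w_2\ }H_1(SO(d))\longrightarrow H_1(\Fr X)\longrightarrow H_1(X)\longrightarrow0
$$
shows that the rotation vanishes in $H_1(\Fr X)$ under the same condition. The five lemma completes the proof. \qed

\section{Arbitrary Targets}

On a closed manifold the value of the field at the deleted point is free to move. This is the only source of dependence on $n$.

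\begin{Theorem}\label{reduce}
For all $X$, $M$, $\alpha$ and $n$, we have $\Stat_n(X,\alpha)\cong U/K$, where
$$
K=\{u\in U:\ \alpha\circ u\in q^*N\}.
$$
Interchange and rotation by $2\pi$ are both represented by the central element $t$.
\end{Theorem}

\pf For open $X$ this follows from (\ref{factor}) and Lemma \ref{universal}. Let $X$ be closed. A braid can be moved off a point, so $FB_n(X^\circ)\to FB_n(X)$ is onto. Evaluation at that point gives an exact sequence
$$
\pi_2(M)\xrightarrow{\ \partial\ }\pi_1(\Maps_*(X,M),f_0)\longrightarrow\pi_1(\Maps(X,M),f_0).
$$
It remains to identify the image of $\partial$.

We have $f_0=h\circ c$, where $c\colon X\to S^d$ collapses the complement of our half-disc and $h$ represents $n\alpha$. Composition with $c$ maps the evaluation fibration for $S^d$ to that for $X$, compatibly with (\ref{translate}). For $S^d$, a theorem of G.~W.~Whitehead \cite{GWW} identifies the boundary map at $h$ with $\gamma\mapsto\pm[h,\gamma]\in\pi_{d+1}(M)$. Since $c$ has degree one, it follows that $\partial\gamma=\pm q^*(n[\alpha,\gamma])$. So the image of $\partial$ is $q^*N$. \qed

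Two simplifications follow. First, $\Sigma Y$ is simply connected, so we may always replace $M$ by its universal cover. Second, $K$ is unchanged by a $(d+2)$-connected map of targets. Every finite complex receives such a map from a closed manifold, namely the boundary of a regular neighborhood in a Euclidean space of high dimension. Thus any example built with a finite complex as target yields one with a closed manifold as target.

We now ask which subgroups $K$ can arise. For $d\ge3$, Freudenthal's theorem identifies $U$ with $[\Sigma^2Y,S^{d+1}]$. Hence a self-map $h$ of $\Sigma^2Y$ acts on $U$ by the rule
$$
\Sigma(u\cdot h)=\Sigma u\circ h .
$$
This action is additive in $u$, because we are in the stable range. Call a subgroup of $U$ {\it invariant} if every such $h$ maps it into itself.

\begin{Theorem}\label{classify}
Fix $X$ of dimension $d\ge3$, and fix $n$. A subgroup of $U=H_1(\Fr X)$ is the kernel of $U\to\Stat_n(X,\alpha)$ for some $M$ and $\alpha$ if and only if it is invariant. In that case $M$ can be taken to be a closed $2$-connected manifold.
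\end{Theorem}

\pf We use a lemma about the universal target in which given elements of $U$ vanish.

\begin{Lemma}\label{cone}
Let $u_1,\dots,u_r\in U$. Let $A$ be the wedge of $r$ copies of $\Sigma Y$, and let $C$ be the mapping cone of $a=(u_1,\dots,u_r)\colon A\to S^d$. Then the kernel of $U\to[\Sigma Y,C]$ is the smallest invariant subgroup containing the $u_i$.
\end{Lemma}

\pf Let $F$ be the homotopy fiber of $S^d\to C$. A class $v\in U$ lies in the kernel exactly when it lifts to $F$. A lift is the same as an extension of $v$ to a map of pairs from $({\rm Cone}(\Sigma Y),\Sigma Y)$ to $(C,S^d)$. Such a map induces a map of quotients
$$
h\colon\Sigma^2Y\to C/S^d=\Sigma A ,
$$
and naturality of cofiber sequences gives $\Sigma v=\pm\Sigma a\circ h$.

Conversely, every $h$ arises in this way. The pair $(C,S^d)$ is $2$-connected and $S^d$ is $(d-1)$-connected. By homotopy excision \cite[Prop.~4.28]{Hatcher}, the map $\pi_i(C,S^d)\to\pi_i(\Sigma A)$ is bijective for $i\le d+1$ and onto for $i=d+2$. Thus $F\to\Omega\Sigma A$ is $(d+1)$-connected. As $\dim\Sigma Y=d+1$, the adjoint of $h$ lifts to $F$.

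So the kernel consists of the classes whose suspensions have the form $\Sigma a\circ h$. Let $p_i$ be the projection of $\Sigma A$ to its $i$th summand. In the stable range,
$$
\Sigma a\circ h=\sum_i\Sigma u_i\circ(p_ih).
$$
The kernel is therefore generated by the elements $u_i\cdot h'$, with $h'$ any self-map of $\Sigma^2Y$. This proves the lemma. \qed

Suppose that $K$ comes from $M$ and $\alpha$, with $M$ simply connected. Form $M^+$ by attaching $(d+2)$-cells to $M$ along generators of $N$. The homotopy fiber of $M\to M^+$ is $d$-connected, and its $(d+1)$st homotopy group has image $N$ in $\pi_{d+1}(M)$. Every map from $\Sigma Y$ to this fiber factors through $q$. Hence the kernel of $[\Sigma Y,M]\to[\Sigma Y,M^+]$ is $q^*N$, and $K$ is the kernel of $U\to[\Sigma Y,M^+]$.

If $u\in K$, then $\alpha\colon S^d\to M^+$ extends over the mapping cone of $u$. By Lemma \ref{cone}, each $u\cdot h$ vanishes in that cone, and so lies in $K$. Thus $K$ is invariant.

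Now let $K$ be any invariant subgroup. It has a finite set of generators $u_1,\dots,u_r$. Take the complex $C$ of Lemma \ref{cone} as target and the inclusion of $S^d$ as $\alpha$. Since $C$ is $2$-connected we have $N=0$, and the kernel is $K$. Finally, replace $C$ by a closed manifold as above. \qed

For $d\ge3$ the group $\Stat_n(X,\alpha)$ is abelian and $2t=0$. So it has a character with $t\mapsto-1$ exactly when $t$ is nonzero in it. In this case we say that {\it fermions are allowed}.

\begin{Corollary}\label{fermions}
Let $d\ge3$. Fermions are allowed if and only if
$$
\alpha\circ\eta\notin N+(\Sigma^2\varphi)^*[\Sigma^2Y_0,M].
$$
For closed $X$ and fixed $n$, the following conditions are equivalent:

{\rm (i)} for every $M$ and $\alpha$, if fermions are allowed on $S^d$ then they are allowed on $X$;

{\rm (ii)} the class $\Sigma^2\varphi\in\pi_{d+1}(\Sigma^2Y_0)$ has finite odd order.
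\end{Corollary}

\pf The first assertion follows from Theorem \ref{reduce} and (\ref{puppe}). On $S^d$ it reads $\alpha\circ\eta\notin N$.

Suppose that $\ell\,\Sigma^2\varphi=0$ with $\ell$ odd. Then $\ell$ annihilates the image of $(\Sigma^2\varphi)^*$. If fermions are not allowed on $X$, it follows that $\alpha\circ\eta=\ell(\alpha\circ\eta)\in N$. This proves (i).

Conversely, assume (i). Let $M$ be obtained from $S^d\vee\Sigma^2Y_0$ by attaching a $(d+2)$-cell along $\eta-\Sigma^2\varphi$, and let $\alpha$ be the inclusion of $S^d$. Then $M$ is $2$-connected, so $N=0$. By construction fermions are not allowed on $X$, so (i) gives $\alpha\circ\eta=0$. Thus $\eta=\ell(\eta-\Sigma^2\varphi)$ in $\pi_{d+1}(S^d\vee\Sigma^2Y_0)$ for some integer $\ell$. Projecting to the two summands shows that $\ell$ is odd and that $\ell\,\Sigma^2\varphi=0$. \qed

\section{Dimensions Two, Three and Four}

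We begin with surfaces. Recall that $m$ is the order of $\alpha$ and $k$ is the order of $\alpha\circ\eta$ modulo $N$. The computation of commutators by Samelson products in the next proof follows Kallel, Sati and Schreiber \cite{KSS}, who used it for spheres as targets.

\begin{Theorem}\label{surface}
Let $d=2$, and let $x_1,\dots,x_r$ be a basis of $H_1(X)$. For any $M$ and $\alpha$, the group $\Stat_n(X,\alpha)$ has a presentation with generators $u_1,\dots,u_r,t$ and relations
$$
tu_i=u_it,\qquad u_iu_j=t^{2\,x_i\cdot x_j}u_ju_i,\qquad u_i^m=t^k=1 .
$$
Here $x_i\cdot x_j$ is the intersection form, with a suitable overall sign. The element $t$ has order exactly $k$, and the quotient by $t$ is $H_1(X)/mH_1(X)$.
\end{Theorem}

\pf The complex $Y_0$ is a wedge of $r$ circles. Since $X$ is oriented, $\varphi$ is a product of commutators, and so $\Sigma\varphi$ is null. Therefore (\ref{puppe}) becomes a central extension
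\begin{equation}\label{central}
0\longrightarrow\pi_3(M)\xrightarrow{\ q^*\ }[\Sigma Y,M]\longrightarrow H^1(Y)\otimes\pi_2(M)\longrightarrow0 .
\end{equation}
Regard $x_i\in H^1(Y)$ as a map $Y\to S^1$, and put $u_i=\Sigma x_i\in U$. For $\beta\in\pi_2(M)$, the class $\beta\circ u_i$ projects to $x_i\otimes\beta$. Moreover $\beta\mapsto\beta\circ u_i$ is a homomorphism, because $u_i$ is a suspension.

Taking $M=S^2$ in (\ref{central}), we see that each element of $U$ is uniquely of the form
$$
u=u_1^{c_1}\cdots u_r^{c_r}\,t^c .
$$
In $U=[Y,\Omega S^2]$, the commutator of $u_i$ and $u_j$ is the composite of $x_i\wedge x_j\colon Y\to S^1\wedge S^1$ with the Samelson square of $S^1\to\Omega S^2$. The first map has degree $x_i\cdot x_j$. The second is adjoint, up to sign, to the Whitehead square $[\iota,\iota]=\pm2\eta$ of the identity of $S^2$. This gives the commutation relations, which together with the centrality of $t$ present $U$.

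For a general target,
$$
\alpha\circ u=\big((c_1\alpha)\circ u_1\big)\cdots\big((c_r\alpha)\circ u_r\big)\cdot q^*\big(c(\alpha\circ\eta)\big).
$$
If this lies in $q^*N$, then projecting in (\ref{central}) shows that every $c_i\alpha$ is zero. The first $r$ factors are then trivial, and injectivity of $q^*$ gives $c(\alpha\circ\eta)\in N$. The converse is clear. Hence $u\in K$ if and only if $m$ divides every $c_i$ and $k$ divides $c$. Now apply Theorem \ref{reduce}. \qed

The possible interchange phases are thus exactly the solutions of $e^{ik\theta}=1$. Each of them is realized by inducing a character of the central subgroup generated by $t$. We can also complete the classification of Theorem \ref{classify}.

\begin{Corollary}\label{pairs}
Fix a surface $X$ and $n$. A pair $(m,k)$ of nonnegative integers arises from some $M$ and $\alpha$ if and only if $k$ divides each of $2\nu$, $2m$ and $m^2$.
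\end{Corollary}

\pf Necessity follows from the identities $[\alpha,\alpha]=\pm2(\alpha\circ\eta)$ and $(m\alpha)\circ\eta=m^2(\alpha\circ\eta)$, together with the bilinearity of the Whitehead product.

For sufficiency, start with $S^2\cup_me^3$, omitting the $3$-cell if $m=0$. By J.~H.~C.~Whitehead's exact sequence \cite{JHCW}, its third homotopy group is cyclic of order $\gcd(2m,m^2)$, generated by $\eta$. Attach a $4$-cell along $k\eta$, and let $\alpha$ be the inclusion of $S^2$. Then $\alpha$ has order $m$, and $\pi_3=\Z_k$ is generated by $\alpha\circ\eta$. Also $N=2\nu\Z_k=0$. \qed

Now let $d\ge3$, so that $U=H_1(\Fr X)$. Define the abelian group
$$
G=\frac{\big(U\otimes\pi_d(M)\big)\oplus\pi_{d+1}(M)}{\big\langle\,(t\otimes\beta,\,-\beta\circ\eta):\ \beta\in\pi_d(M)\,\big\rangle}.
$$
We write $G/N$ for its quotient by the image of $N\subseteq\pi_{d+1}(M)$.

\begin{Theorem}\label{low}
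Let $d=3$ or $4$. For any $X$, $M$, $\alpha$ and $n$,
$$
\Stat_n(X,\alpha)\cong\{u\otimes\alpha:\ u\in H_1(\Fr X)\}\subseteq G/N .
$$
The same holds for $d\ge5$ if $\pi_i(M)=0$ for $3\le i<d$. It also holds if $\Sigma^2Y$ is homotopy equivalent to a wedge of spheres and Moore spaces $S^j\cup_pe^{j+1}$.
\end{Theorem}

\pf Assume $M$ simply connected, and let $M'\to M$ be its $(d-1)$-connected cover. Since $\dim\Sigma Y=d+1\le2d-2$, maps from $\Sigma Y$ to $M'$ are in the stable range, where composition is bilinear. So there is a homomorphism
$$
\Phi\colon G\to[\Sigma Y,M'],\qquad\Phi(u\otimes\beta,\zeta)=\beta\circ u+\zeta\circ q .
$$
By Theorem \ref{reduce}, it is enough to prove the next two lemmas.

\begin{Lemma}\label{stable}
For every $d\ge3$, the map $\Phi$ is an isomorphism.
\end{Lemma}

\pf Let $Z$ be the $(d-2)$-skeleton of $Y$. Suppose that $Y$ has $r$ cells of dimension $d-1$ and $s$ cells of dimension $d-2$. The top cell is a cycle, so $Y/Z$ is equivalent to a wedge of $r$ copies of $S^{d-1}$ and one $S^d$. As $[\Sigma Z,M']=0$, the sequence
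$$
[\Sigma^2Z,M']\longrightarrow[\Sigma(Y/Z),M']\longrightarrow[\Sigma Y,M']\longrightarrow0
$$
is exact. Any map $\Sigma^2Z\to M'$ factors through the collapse onto the $s$ cells of dimension $d$. Hence $[\Sigma Y,M']$ is the cokernel of a homomorphism
$$
\pi_d(M)^s\longrightarrow\pi_d(M)^r\oplus\pi_{d+1}(M)
$$
induced by a map $\Sigma(Y/Z)\to\bigvee^sS^d$ that does not depend on $M$. That map is described by integers $a_{ij}$ and by classes $\epsilon_j\eta$ with $\epsilon_j\in\Z_2$. So on the $j$th summand the homomorphism is
$$
\beta\mapsto(a_{1j}\beta,\dots,a_{rj}\beta,\ \epsilon_j\,\beta\circ\eta).
$$
For $M'=S^d$ this presents $U$ by generators $u_1,\dots,u_r,t$ and relations
$$
2t=0,\qquad\sum_ia_{ij}u_i+\epsilon_jt=0 .
$$
Tensor this presentation with $\pi_d(M)$, add $\pi_{d+1}(M)$, and eliminate $t\otimes\beta$ in favor of $\beta\circ\eta$. The result is a presentation of $G$ as the same cokernel, and the identification is $\Phi$. \qed

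\begin{Lemma}\label{inject}
Under any of the hypotheses of the theorem, $[\Sigma Y,M']\to[\Sigma Y,M]$ is injective.
\end{Lemma}

\pf Let $P$ be the Postnikov section of $M$ that retains the homotopy groups below degree $d$. The fibration $M'\to M\to P$ gives an exact sequence of groups
$$
[\Sigma^2Y,M]\longrightarrow[\Sigma^2Y,P]\longrightarrow[\Sigma Y,M']\longrightarrow[\Sigma Y,M].
$$
We must show that the first map is onto. Note that $\Sigma^2Y$ is $2$-connected.

If $\pi_i(M)=0$ for $3\le i<d$, which is automatic for $d=3$, then $P=K(\pi_2(M),2)$ and $[\Sigma^2Y,P]=0$.

Suppose next that $\Sigma^2Y$ is a wedge of spheres and Moore spaces. A map to $P$ from a summand of dimension at most $d$ lifts to $M$. Every other summand is $(d-1)$-connected, so every map from it to $P$ is null.

There remains the case $d=4$. Here
$$
[\Sigma^2Y,P]=H^3(\Sigma^2Y;\pi_3(M))={\rm Hom}(H_1(Y),\pi_3(M)).
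$$
We must realize each such homomorphism as the map on $\pi_3$ induced by some $\Sigma^2Y\to M$. The realizable homomorphisms form a subgroup, and $H_1(Y)$ is a finite sum of cyclic groups. So it suffices to treat a homomorphism that factors through a cyclic group. If that group is $\Z$, use a composite $\Sigma^2Y\to\Sigma^2S^1\to M$.

Otherwise the homomorphism factors through some $H_1(Y)\to\Z_p$, with $p\ge2$ not necessarily prime. Represent this by a map $b\colon Y\to B\Z_p$. Let $\lambda$ be the standard flat complex line bundle on $B\Z_p$. The unit sphere bundle of $\lambda\oplus\lambda$ has total space equivalent to the lens space $L=S^3/\Z_p$. Since $\dim Y=4$, the only obstruction to lifting $b$ to $L$ is the Euler class
$$
c_1(b^*\lambda)^2\in H^4(Y)=\Z .
$$
This class is torsion, and hence zero. So $b$ lifts to a map $Y\to L$.

Now $\Sigma^2L$ is the Moore space $S^3\cup_pe^4$ with a $5$-cell attached. The fourth homotopy group of this Moore space is zero for odd $p$. For even $p$ it is $\Z_2$, generated by $\eta$ on the bottom cell and detected by $Sq^2$. But $Sq^2$ vanishes on $H^1(L;\Z_2)$ for reasons of degree. So the $5$-cell is attached trivially, and $\Sigma^2L$ retracts onto the Moore space. Every homomorphism $\Z_p\to\pi_3(M)$ is induced by a map from the Moore space to $M$. The composite
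$$
\Sigma^2Y\longrightarrow\Sigma^2L\longrightarrow S^3\cup_pe^4\longrightarrow M
$$
is the required map. This proves the lemma, and with it Theorem \ref{low}. \qed

\begin{Corollary}\label{spin}
Assume any of the hypotheses of Theorem \ref{low}. If $X$ is spin, as every oriented $3$-manifold is, then
$$
\Stat_n(X,\alpha)\cong(H_1(X)\otimes\alpha)\oplus\Z_k ,
$$
where $k\in\{1,2\}$ and the second summand is generated by the interchange. If $w_2$ is nonzero on $H_2(X;\Z)$, then $\Stat_n(X,\alpha)\cong H_1(X)\otimes\alpha$ and the interchange is trivial.
\end{Corollary}

\pf A spin structure splits $U$ as $H_1(X)\oplus\Z_2t$. Then $G$ is the sum of $H_1(X)\otimes\pi_d(M)$ and $\pi_{d+1}(M)$, and $t\otimes\alpha$ corresponds to $\alpha\circ\eta$. In the second case $t=0$ and $U=H_1(X)$. Then $G$ is the sum of $H_1(X)\otimes\pi_d(M)$ and a quotient of $\pi_{d+1}(M)$. In both cases $N$ maps into the second summand. \qed

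\section{Examples}

Let $X$ be a closed surface, let $M=S^2$, and let $\alpha$ have degree $a\ne0$. Then $\alpha\circ\eta=a^2\eta$ and $N=2na\Z\,\eta$, so
$$
m=0,\qquad k=\frac{2n}{\gcd(a,2n)} .
$$
For $a=1$, Theorem \ref{surface} gives the group $\Z_{2n}$ of \cite{BOR} in genus zero, and the Heisenberg groups of \cite{HLT} in higher genus.

The flag manifold $M=SU(3)/T^2$ behaves differently. Here $\pi_2(M)$ is the coroot lattice, with simple coroots $\alpha_1,\alpha_2$, and $\pi_3(M)=\pi_3(SU(3))=\Z$. The classes $\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$ come from conjugate embeddings of $SU(2)$. So their composites with $\eta$ all equal the same generator. The identity
$$
(\alpha_1+\alpha_2)\circ\eta=\alpha_1\circ\eta+\alpha_2\circ\eta\pm[\alpha_1,\alpha_2]
$$
then shows that $[\alpha_1,\alpha_2]$ is a generator too. Thus $k=n$ for solitons of type $\alpha_1$ on a closed surface, and $\Stat_n(S^2,\alpha_1)=\Z_n$.

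Dependence on $n$ is not confined to two dimensions.

\begin{Corollary}
For every $j\ge1$ there are a closed manifold $M$ and a class $\alpha\in\pi_3(M)$ with the following property. On every closed oriented $3$-manifold, fermions are allowed for $n$ solitons of type $\alpha$ if and only if $2^j$ divides $n$.
\end{Corollary}

\pf By Hilton's theorem,
$$
\pi_4(S^2\vee S^3)=\pi_4(S^2)\oplus\Z_2\eta\oplus\Z w ,
$$
where $\eta\in\pi_4(S^3)$ and $w$ is the Whitehead product of the two inclusions. Attach a $5$-cell along $\eta-2^{j-1}w$, and let $\alpha$ be the inclusion of $S^3$. Then $w$ has order $2^j$, we have $\alpha\circ\eta=2^{j-1}w$, and $N$ is generated by $nw$. So $\alpha\circ\eta\notin N$ exactly when $2^j$ divides $n$. Apply Corollary \ref{spin} and replace the target by a closed manifold. \qed

An Enriques surface $X$ is a $4$-manifold that falls under neither case of Corollary \ref{spin}. It has $H_1(X)=\Z_2$, and $w_2$ is nonzero but vanishes on integral classes. Hence $U=\Z_4$, with $t$ twice a generator. For the unit soliton of the target $S^4$, Theorem \ref{low} gives $\Stat_n=\Z_4$, and fermions are allowed. For the generator of $\pi_4(S^3)=\Z_2$ it gives $\Stat_n=\Z_2$ with trivial interchange, although this soliton can be a fermion when space is $S^4$.

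The restriction on the dimension in Theorem \ref{low} cannot be removed. Take $X=S^1\times\CP^2$, $M=S^4$, and $\alpha$ the generator of $\pi_5(S^4)=\Z_2$. Then $U=H_1(X)=\Z$, and the formula would give $\Stat_n=\Z_2$. Now $U$ is generated by the suspension of the composite $X\to\CP^2\to S^4$, and $\alpha$ is the suspension of $\eta\colon S^4\to S^3$. The maps $\CP^2\to S^4\to S^3$ are consecutive in a cofiber sequence, so their composite is null. By Theorem \ref{reduce}, $\Stat_n(X,\alpha)$ is in fact trivial.

Finally, Corollary \ref{spin} shows that a closed spin manifold of dimension $3$ or $4$ allows fermions exactly when the sphere does. We do not decide this question in dimension $5$. In dimension $6$ the statement fails, even though $\CP^3$ is spin and simply connected.

\begin{Corollary}
There are a closed $2$-connected manifold $M$ and a class $\alpha\in\pi_6(M)$ such that, for all $n\ge1$,
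$$
\Stat_n(S^6,\alpha)=\Z_2,\qquad\Stat_n(\CP^3,\alpha)=0 .
$$
\end{Corollary}

\pf Both spaces have $U=\Z_2t$. By the construction in Corollary \ref{fermions}, which does not depend on $n$, it suffices to show that $\Sigma^2\varphi$ does not have odd order when $X=\CP^3$.

If $\ell\,\Sigma^2\varphi=0$, there is a map $S^8\to\Sigma^2\CP^3$ of degree $\ell$ on top homology. The Chern character of the hyperplane bundle takes the value $1/6$ on the fundamental class of $\CP^3$. Use Bott periodicity to transfer the reduced class of this bundle to $\Sigma^2\CP^3$, and pull it back to $S^8$. The resulting Chern character takes the value $\pm\ell/6$ on $S^8$. The Chern character is integral on spheres, so $6$ divides $\ell$. \qed

\end{document}
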